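\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fe}{\mathfrak{e}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\vol}{vol}

\title[A Sturm argument for the spatial isosceles three-body problem]
{A Sturm argument for the Euler orbit of the spatial isosceles three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Liu, Ou, Qiao and Salom\~ao showed that, in the spatial isosceles
three-body problem, the rotation number of the Euler orbit is monotone in the
eccentricity and strictly exceeds its value at eccentricity zero. From this they
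derived an inequality between rotation number, action and contact volume, which
yields infinitely many periodic orbits on each sphere-like energy surface. Their
proof of the monotonicity uses index theory and long polynomial estimates
obtained with computer algebra. We replace it with Sturm's formula for the motion
of zeros and one trigonometric identity. The argument has no case distinctions
and gives an explicit improvement of the lower bound. We also include a short
proof of the volume inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In the spatial isosceles three-body problem, two equal masses stay opposite each
other across an axis, while a third mass travels on that axis. For mass ratio
$\alpha>0$ and angular momentum $\varpi>0$, reduction by the rotations about the
axis leaves the Hamiltonian
\begin{equation}\label{eq:H}
H=\frac{p_r^2+p_z^2}{2}+V(r,z),\qquad
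V(r,z)=\frac{\varpi^2}{2r^2}-\frac1r-\frac{4}{\alpha\sqrt{r^2+(1+2\alpha)z^2}},
\end{equation}
where $r>0$ and the symplectic form is $\omega_0=dp_r\wedge dr+dp_z\wedge dz$.

Chaotic motions in this problem and in its restricted version go back to
Sitnikov \cite{Sit}, Alekseev \cite{Ale}, Moser \cite{Mos} and Moeckel
\cite{Moe}. Variational constructions of periodic orbits were given by Shibayama
\cite{Shi} and by Sakaguchi and Shibayama \cite{SS}. Hu, Liu, Ou, Salom\~ao and
Yu \cite{HLOSY} treated the system as a Reeb flow and found infinitely many
periodic orbits for a dense set of parameters. Hu, Liu, Ou, Qiao and Salom\~ao
\cite{HLOQS} then obtained this conclusion for every sphere-like energy surface.
Our purpose is to give a simple proof of their result and of the two theorems
behind it.

We work on the energy surface $\M:=H^{-1}(-1)$, to which any negative energy can
be rescaled, and we use the parameters
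\[
\beta:=\frac{\alpha}{\alpha+4}\in(0,1),\qquad
\fe:=\sqrt{1-2\varpi^2\beta^2}\in(0,1).
\]
If $\beta^2+\fe^2<1$, then $\M$ is a regular level diffeomorphic to $S^3$, see
\cite{Moe} or \cite[Proposition~3.1]{HLOSY}.

For all $(\beta,\fe)$, the set $\zeta_e:=\M\cap\{z=p_z=0\}$ is a periodic orbit,
called the Euler orbit. It is the radial part of a Kepler motion with
eccentricity $\fe$. Its rotation number $\rho_{\beta,\fe}$ is half the mean index
of the linearized flow. As we recall in Section~\ref{sec:rot}, the number
$\rho_{\beta,\fe}-1$ is the rotation number of the Hill equation
\begin{equation}\label{eq:Hill}
x''+\Big(1+\frac{\mu}{1+\fe\cos\theta}\Big)x=0,\qquad \mu=7\beta .
\end{equation}
At $\fe=0$ the orbit shrinks to an equilibrium, and this relation defines
$\rho_{\beta,0}$. The first theorem is \cite[Theorem~1.1]{HLOQS}, with a sharper
lower bound.

\begin{thm}\label{thm:main1}
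Let $\beta\in(0,1)$. Then $\rho_{\beta,\fe}$ is a non-decreasing function of
$\fe\in[0,1)$, and
\[
\rho_{\beta,\fe}\ \geq\ 1+\sqrt{1+7\beta\exp(\fe^2/8)}\ >\
1+\sqrt{1+7\beta}\ =\ \rho_{\beta,0},\qquad \forall\,\fe\in(0,1).
\]
\end{thm}

The difficulty is that the $\fe$-derivative of the coefficient in
\eqref{eq:Hill} changes sign with $\cos\theta$, so Sturm's comparison theorem
does not apply directly. The proof in \cite[Section~2 and Appendix~C]{HLOQS}
follows the curves in the parameter plane on which the Floquet multipliers are
constant. It treats $\beta<5/28$ and $\beta\geq5/28$ separately, estimates Morse
indices in a Fourier basis, and ends with polynomial inequalities prepared with
Mathematica. Maslov-type index theory is also the tool in two later papers. Hu,
Ou and Qiao \cite{HOQ} study \eqref{eq:Hill} for $-1<\mu\leq0$, and Hu, Ou, Qiao
and Yang \cite{HOQY} extend the strict inequality to all $\mu>0$.

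We observe that Sturm's argument does apply if the variable $\theta$ is moved
together with $\fe$, along the vector field
\[
\frac12\Big(1-\frac{3(1+\fe\cos\theta)}{3+4\mu}\Big)\sin\theta\;\partial_\theta .
\]
The derivative of the coefficient then becomes pointwise non-negative. This
gives both assertions of Theorem~\ref{thm:main1} at once, for every $\mu>0$, and
whether the orbit is elliptic, parabolic or hyperbolic. The tools are classical:
the formula for the motion of zeros is due to Sturm \cite{Stu}, and the action of
vector fields of the circle on Hill equations can be found in \cite{LP,Seg}. Our
contribution is the choice of the vector field and the resulting identity
\eqref{eq:key}.

Now let $\beta^2+\fe^2<1$. As $H$ is mechanical, $\M$ carries a contact form
$\lambda$ with $d\lambda=\omega_0|_\M$ whose Reeb flow is a positive time change
of the Hamiltonian flow \cite[Theorem~4.8]{HZ}. We write
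$\vol(\M):=\int_\M\lambda\wedge d\lambda$ and
$T_{\beta,\fe}:=\int_{\zeta_e}\lambda$. These quantities are tied to the number
of periodic orbits by the following result, which rests on embedded contact
homology.

\begin{thm}[{Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu
\cite[Theorem~1.5]{CHHL}}]\label{thm:CHHL}
Suppose that a contact form $\lambda$ on $S^3$ has exactly two simple Reeb
orbits. Let $T$ be the period of either one, and let $\phi$ be its rotation
number in the framing given by a Seifert surface. Then
$\int_{S^3}\lambda\wedge d\lambda=T^2/\phi$.
\end{thm}

For the Euler orbit, $\phi=\rho_{\beta,\fe}-1$. The next theorem shows that the
equality above never holds on $\M$. The theorem and its corollary are
\cite[Theorem~1.2 and Corollary~1.3]{HLOQS}.

\begin{thm}\label{thm:main2}
Let $\beta,\fe\in(0,1)$ with $\beta^2+\fe^2<1$. Then
\[
T_{\beta,\fe}=2\pi\,\frac{1-\sqrt{1-\fe^2}}{\sqrt2\,\beta}
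\qquad\text{and}\qquad
\vol(\M)>\frac{T_{\beta,\fe}^2}{\sqrt{1+7\beta}}
>\frac{T_{\beta,\fe}^2}{\rho_{\beta,\fe}-1}.
\]
\end{thm}

\begin{cor}\label{cor:inf}
Under the same assumptions, there are infinitely many simple periodic orbits on
$\M$.
\end{cor}

The proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2} are elementary and
use no result of \cite{HLOQS,HOQ,HOQY}. Theorem~\ref{thm:CHHL} enters only in the
deduction of Corollary~\ref{cor:inf}, together with theorems of Brouwer and
Franks, and that deduction is the same as in \cite{HLOQS}. We do not revisit the
further results of \cite{HLOQS} on relative winding numbers and on unbounded
energy surfaces.

\section{Proof of Theorem \ref{thm:main1}}\label{sec:rot}

We first express $\rho_{\beta,\fe}$ through the zeros of a solution of
\eqref{eq:Hill}. Lemma~\ref{lem:Sturm} then gives a criterion for the
monotonicity of rotation numbers, and Lemma~\ref{lem:key} verifies it. A prime
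always means $\partial/\partial\theta$.

Let $Q$ be a smooth, positive, $2\pi$-periodic function, and let $x$ solve
\begin{equation}\label{eq:ivp}
x''+Qx=0,\qquad x(0)=0,\quad x'(0)=1.
\end{equation}
The continuous argument $\eta$ of $x'+ix$ with $\eta(0)=0$ satisfies
$\eta'=\cos^2\eta+Q\sin^2\eta$, so $\eta'$ lies between two positive constants.
The $n$-th positive zero $\theta_n$ of $x$ is therefore determined by
$\eta(\theta_n)=n\pi$. The rotation number of the equation, that is, the mean
number of turns per period (see for example \cite{JM}), is
\begin{equation}\label{eq:rot}
\rot(Q):=\lim_{\theta\to+\infty}\frac{\eta(\theta)}{\theta}
=\lim_{n\to+\infty}\frac{n\pi}{\theta_n}\in(0,+\infty).
\end{equation}
For constant $Q$ it equals $\sqrt Q$. Given $\mu>0$ and $\fe\in[0,1)$, we set
\[
q:=1+\fe\cos\theta\in(0,2),\qquad Q_{\mu,\fe}:=1+\frac{\mu}{q}.
\]

Let us recall from \cite[Proposition~7.11]{HLOSY} why
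\begin{equation}\label{eq:rho}
\rho_{\beta,\fe}=1+\rot(Q_{7\beta,\fe}).
\end{equation}
Along $\zeta_e$ we have $\ddot r=\varpi^2/r^3-1/(\beta r^2)$. Hence
$r=\varpi^2\beta/q$, where the true anomaly $\theta$ satisfies
$\dot\theta=\varpi/r^2$ and grows by $2\pi$ in one period. The linearized flow
preserves the $(p_r,r)$-plane and the $(p_z,z)$-plane, and $\rho_{\beta,\fe}$ is
the sum of the two rotation numbers. The first plane contributes $1$, because the
velocity of the simple closed curve $\zeta_e$ is a periodic solution that makes
one positive turn. In the second plane the equation is
$\ddot\xi=-(\beta^{-1}+7)\,\xi/r^3$. The function $x:=\xi/r$ has the same zeros
as $\xi$, and
\[
x'=\frac{r\dot\xi-\dot r\xi}{\varpi},\qquad
x''=\frac{r^2}{\varpi^2}\,(r\ddot\xi-\ddot r\xi)
=-\Big(1+\frac{7r}{\varpi^2}\Big)x=-Q_{7\beta,\fe}\,x .
\]
So the second plane contributes $\rot(Q_{7\beta,\fe})$, and \eqref{eq:rho}
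follows.

The monotonicity criterion involves the operator
\[
L_Qv:=v'''+4Qv'+2Q'v .
\]

\begin{lem}\label{lem:Sturm}
Let $Q(\theta,s)>0$ and $v(\theta,s)$ be smooth on $\R\times[a,b]$ and
$2\pi$-periodic in $\theta$, with $v(0,s)=0$ for all $s$. If
\[
G:=\partial_sQ+L_Qv\geq0
\]
everywhere, then $\rot(Q(\cdot,a))\leq\rot(Q(\cdot,b))$.
\end{lem}

\begin{proof}
Let $x(\theta,s)$ solve \eqref{eq:ivp}. Its zeros $\theta_n(s)$ are smooth in $s$
because $\eta'>0$. Put $w:=2vx'-v'x$. Using $x''=-Qx$ twice, we find
\[
w'=v'x'-(v''+2Qv)\,x,\qquad w''+Qw=-(L_Qv)\,x .
\]
Differentiating \eqref{eq:ivp} in $s$ gives
$(\partial_sx)''+Q\,\partial_sx=-(\partial_sQ)\,x$. Thus $y:=\partial_sx+w$
satisfies $y''+Qy=-Gx$, and so
\[
(x'y-xy')'=Gx^2\geq0 .
\]
At $\theta=0$ both $x$ and $y$ vanish. At $\theta=\theta_n$ we have $x=0$ and
$\partial_sx=-x'\,d\theta_n/ds$. Integration over $[0,\theta_n]$ therefore gives
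\[
x'(\theta_n,s)^2\Big(2v(\theta_n,s)-\frac{d\theta_n}{ds}\Big)\geq0 .
\]
Since $x'(\theta_n,s)\neq0$, we obtain $d\theta_n/ds\leq2\max v$, and hence
\[
\theta_n(b)\leq\theta_n(a)+2(b-a)\max v .
\]
The last term does not depend on $n$. Divide by $n\pi$, let $n\to+\infty$, and
use \eqref{eq:rot}.
\end{proof}

\begin{lem}\label{lem:key}
Let $\mu>0$, $\fe\in[0,1)$ and $Q=Q_{\mu,\fe}$. Define
\[
k:=\frac{3}{3+4\mu}>0,\qquad v=v_{\mu,\fe}:=\frac14\,(1-kq)\sin\theta .
\]
Then
\begin{equation}\label{eq:key}
\partial_\fe Q+L_Qv
=\frac{\mu\fe}{2q^2}\big(1+\cos^2\theta+kq\sin^2\theta\big)
\ \geq\ \frac{\mu\fe}{4q}.
\end{equation}
\end{lem}

\begin{proof}
Since $Q'=\mu\fe\sin\theta/q^2$, we have
\[
L_Qf=(f'''+4f')+\frac{4\mu}{q}f'+\frac{2\mu\fe\sin\theta}{q^2}f .
\]
We apply this to $\sin\theta$ and to
$q\sin\theta=\sin\theta+\frac{\fe}{2}\sin2\theta$. The operator
$f\mapsto f'''+4f'$ annihilates $\sin2\theta$, so it sends both functions to
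$3\cos\theta$. As $(q\sin\theta)'=q\cos\theta-\fe\sin^2\theta$, we get
\begin{align*}
L_Q(\sin\theta)&=3\cos\theta+\frac{4\mu\cos\theta}{q}
+\frac{2\mu\fe\sin^2\theta}{q^2},\\
L_Q(q\sin\theta)&=(3+4\mu)\cos\theta-\frac{2\mu\fe\sin^2\theta}{q}.
\end{align*}
Subtracting $k$ times the second line from the first removes the term
$3\cos\theta$. After division by $4$,
\[
L_Qv=\frac{\mu\cos\theta}{q}+\frac{\mu\fe}{2q^2}(1+kq)\sin^2\theta .
\]
Finally, $\partial_\fe Q=-\mu\cos\theta/q^2$, and
\[
\frac{\mu\cos\theta}{q}-\frac{\mu\cos\theta}{q^2}=\frac{\mu\fe\cos^2\theta}{q^2}.
\]
This proves the identity in \eqref{eq:key}. The inequality holds because the
expression in parentheses is at least $1$ and $q<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Fix $\mu_0>0$ and $\kappa\in[0,1/8]$. For $s\in[0,1)$, let
\[
\mu(s):=\mu_0\exp(-\kappa s^2),\qquad
Q(\cdot,s):=Q_{\mu(s),s},\qquad v(\cdot,s):=v_{\mu(s),s}.
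\]
Then $v(0,s)=0$. The variation of $\mu$ contributes $-2\kappa s\mu(s)/q$ to
$\partial_sQ$, where $q=1+s\cos\theta$. Hence Lemma~\ref{lem:key} gives
\[
\partial_sQ+L_Qv\geq\Big(\frac14-2\kappa\Big)\frac{s\,\mu(s)}{q}\geq0 .
\]
By Lemma~\ref{lem:Sturm}, the function $s\mapsto\rot(Q_{\mu(s),s})$ is
non-decreasing on $[0,1)$.

In view of \eqref{eq:rho}, the choice $\kappa=0$, $\mu_0=7\beta$ proves the
monotonicity of $\rho_{\beta,\fe}$. Next, given $\fe\in(0,1)$, choose
$\kappa=1/8$ and $\mu_0=7\beta\exp(\fe^2/8)$, so that $\mu(\fe)=7\beta$.
Comparing $s=\fe$ with $s=0$, we obtain
\[
\rho_{\beta,\fe}-1\geq\rot(Q_{\mu_0,0})=\sqrt{1+7\beta\exp(\fe^2/8)}
>\sqrt{1+7\beta}=\rho_{\beta,0}-1 . \qedhere
\]
\end{proof}

\begin{rem}
The origin of $v$ is as follows. An orientation-preserving diffeomorphism
$\varphi$ of the circle acts on Hill equations by the Liouville substitution
$x\mapsto(\varphi')^{-1/2}\,x\circ\varphi$, which preserves the rotation number.
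For the flow of $2v\,\partial_\theta$, the first-order changes of $x$ and $Q$ are
$w$ and $L_Qv$. One is thus free to add any $L_Qv$ to $\partial_\fe Q$. The term
$\frac14\sin\theta$ in $v$ turns $\partial_\fe Q$ into a sum of squares, up to the
error $\frac34\cos\theta$. The multiple of $q\sin\theta$ trades this error for one
more square.
\end{rem}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:vol}

We follow the idea of \cite[Section~3]{HLOQS} and compare $V$ with a stretched
Kepler potential. The comparison is made by convexity, as in
\cite[Proposition~3.1]{HOQY}. For $l>0$, let
\[
K_l(r,z):=\frac{l^2}{2r^2}-\frac{1}{\beta\sqrt{r^2+z^2}},\qquad
\Upsilon_l:=\Big\{(P,R)\in\R\times\R_+:\
\frac{P^2}{2}+\frac{l^2}{2R^2}-\frac{1}{\beta R}\leq-1\Big\}.
\]
We denote the area of $\Upsilon_l$ by $A(l)$, and we put $l_0:=1/(\sqrt2\beta)$,
so that $\varpi=l_0\sqrt{1-\fe^2}<l_0$. We write $f_+:=\max\{f,0\}$, and double
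integrals are taken in the half-plane $r>0$.

The next lemma contains the classical radial action of the Kepler problem and the
volume of its reduced energy surface. The latter was computed by Hu, Qiao and Yu,
see \cite[Theorem~3.1]{HOQY}. We obtain both by varying the angular momentum.

\begin{lem}\label{lem:Kepler}
We have $A(l)=2\pi(l_0-l)_+$ and
$\displaystyle 4\pi\iint(-1-K_\varpi)_+\,dr\,dz=A(\varpi)^2$.
\end{lem}

\begin{proof}
The function
\[
A(l)=2\int_0^\infty\Big(\frac{2}{\beta R}-2-\frac{l^2}{R^2}\Big)_+^{1/2}dR
\]
is continuous and vanishes for $l\geq l_0$. For $l<l_0$, let $0<u_-<u_+$ be the
roots of $2u/(\beta l)-2-u^2$. Differentiating in $l$ and then substituting
$u=l/R$, we get
\[
\frac{dA}{dl}=-2\int_{u_-}^{u_+}\frac{du}{\sqrt{(u-u_-)(u_+-u)}}=-2\pi .
\]
This proves the first formula.

For the second, write $(r,z)=(R\cos\psi,R\sin\psi)$ with $|\psi|<\pi/2$, and set
$P:=(l/R)\tan\psi$. The map $(r,z)\mapsto(P,R)$ is a diffeomorphism onto
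$\R\times\R_+$, and
\[
K_l=\frac{P^2}{2}+\frac{l^2}{2R^2}-\frac1{\beta R},\qquad
dP\,dR=\frac{l}{r^2}\,dr\,dz=\partial_lK_l\,dr\,dz .
\]
Hence $\iint_{\{K_l\leq-1\}}\partial_lK_l\,dr\,dz=A(l)$. We integrate this over
$l\geq\varpi$. At each point, $K_l$ increases to $+\infty$ with $l$, so Tonelli's
theorem gives
\[
\iint(-1-K_\varpi)_+\,dr\,dz=\int_\varpi^\infty A(l)\,dl
=\pi(l_0-\varpi)^2=\frac{A(\varpi)^2}{4\pi}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The form $\lambda$ differs from $p_r\,dr+p_z\,dz$ by a closed, hence exact, form
on $\M\cong S^3$. The Euler orbit bounds $\Upsilon_\varpi$ in the
$(p_r,r)$-plane. By Stokes' theorem and Lemma~\ref{lem:Kepler},
\[
T_{\beta,\fe}=A(\varpi)=2\pi l_0\big(1-\sqrt{1-\fe^2}\big),
\]
as claimed. The fiber of $\{H\leq-1\}$ over $(r,z)$ has area $2\pi(-1-V)_+$, so
Stokes' theorem also gives
\[
\vol(\M)=\int_{\{H\leq-1\}}\omega_0\wedge\omega_0=4\pi\iint(-1-V)_+\,dr\,dz .
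\]

Observe that $4/\alpha=(1-\beta)/\beta$ and $(1-\beta)(1+2\alpha)=1+7\beta$. The
strict convexity of $t\mapsto t^{-1/2}$ implies, for $z\neq0$,
\[
\frac{\beta}{r}+\frac{1-\beta}{\sqrt{r^2+(1+2\alpha)z^2}}
>\frac{1}{\sqrt{r^2+(1+7\beta)z^2}} .
\]
After division by $\beta$, this says that
$V(r,z)<K_\varpi(r,\sqrt{1+7\beta}\,z)$ for $z\neq0$. The open set
$\{K_\varpi<-1\}$ is non-empty because $\varpi<l_0$. Rescaling $z$ and applying
Lemma~\ref{lem:Kepler}, we conclude that
\[
\vol(\M)>\frac{4\pi}{\sqrt{1+7\beta}}\iint(-1-K_\varpi)_+\,dr\,dz
=\frac{T_{\beta,\fe}^2}{\sqrt{1+7\beta}} .
\]
The remaining inequality is equivalent to $\rho_{\beta,\fe}-1>\sqrt{1+7\beta}$,
which is part of Theorem~\ref{thm:main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inf}]
We first recall why there are two or infinitely many simple periodic orbits,
following \cite{HWZ,HLOSY}. By \eqref{eq:H} and the compactness of $\M$, we have
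$\ddot z=-g(r,z)\,z$ on $\M$, with $g\geq\delta$ for some $\delta>0$. So the
argument of $p_z+iz$ increases on $\M\setminus\zeta_e$ at a rate of at least
$\min\{1,\delta\}$. Every orbit other than $\zeta_e$ thus crosses the open disk
$\Sigma:=\M\cap\{z=0,\ p_z>0\}$ transversally, in both time directions. The
return map is a diffeomorphism of $\Sigma$ preserving the form $dp_r\wedge dr$,
whose total area is finite.

By Brouwer's translation theorem \cite{Bro}, such a map has a fixed point. The
complement of this point is an invariant open annulus. By Franks' theorem
\cite{Fr92,Fr96}, an area-preserving homeomorphism of an open annulus of finite
area that has one periodic point has infinitely many. Therefore, if $\M$ has only
finitely many simple periodic orbits, it has exactly two, and $\zeta_e$ is one of
them.

Along $\zeta_e$, the vector $\partial_{p_z}$ is tangent to the embedded spanning
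disk $\overline\Sigma$. Hence $(\partial_{p_z},\partial_z)$ is the Seifert framing
of $\zeta_e$. The derivation of \eqref{eq:rho} shows that the rotation number in
this framing is $\rho_{\beta,\fe}-1$. With exactly two orbits,
Theorem~\ref{thm:CHHL} would give
$\vol(\M)=T_{\beta,\fe}^2/(\rho_{\beta,\fe}-1)$, contradicting
Theorem~\ref{thm:main2}.
\end{proof}

\end{document}
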